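# Ordered Chinese restaurant up-down chains: convergence in the diversity metric and its optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rivera-Lopez and Rizzolo proved that ordered Chinese restaurant up-down chains converge to a diffusion in the Hausdorff topology. We prove convergence in the stronger diversity metric, which controls all table sizes in $\ell^1$ together with the rescaled table counts. We also find the exact order of the error. For stationary processes on a bounded time interval, the best possible coupling has uniform error of order $n^{-\alpha/2}\sqrt{\log n}$ if $0<\alpha\le 2/3$, and $n^{-(1-\alpha)}$ if $2/3<\alpha<1$. Away from time zero the results hold for arbitrary initial laws, up to their initial discrepancy. They cover the full three-parameter family.

## 1. Introduction

### The model

Fix $\alpha\in[0,1)$ and $\theta_1,\theta_2\ge0$ with $\theta_1+\theta_2>0$, and put $\theta=\theta_1+\theta_2-\alpha$. Let $\mathcal C_n$ be the set of compositions of $n$. We view $\sigma\in\mathcal C_n$ as a row of $K(\sigma)$ tables, with $\sigma_i$ customers at table $i$. The row has $K(\sigma)+1$ gaps, counting the two ends.

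In an up-step $U_n$, a new customer either joins table $i$, with weight $\sigma_i-\alpha$, or opens a table in a gap. The leftmost gap has weight $\theta_1$, the rightmost has weight $\theta_2$, and the others have weight $\alpha$. The total weight is $n+\theta$. A down-step $D_n$ removes a uniformly chosen customer from a composition of $n$. The up-down chain $X_n$ has transition matrix $Q_n=U_nD_{n+1}$. The chains of [RR] are the case $\theta_2=\alpha$.

Let $\mathcal U$ be the space of open subsets of $(0,1)$, with the Hausdorff distance $d$ between complements in $[0,1]$. It is compact. The components of $u\in\mathcal U$ are its *blocks*. Let $\iota\sigma\in\mathcal U$ have consecutive blocks of lengths $\sigma_i/n$. We omit $\iota$ inside $d$.

### Previous results

- Rivera-Lopez and Rizzolo [RR] proved, for $\theta_2=\alpha$, that $\iota X_n(\lfloor n^2t\rfloor)$ converges in law to a Feller diffusion on $(\mathcal U,d)$ whenever the initial laws converge. This orders Petrov's diffusion [Pe].
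- Forman, Rizzolo, Shi and Winkel [FRSW] identified this limit with their interval partition evolution built from marked stable processes.
- Shi and Winkel [SW] introduced the three-parameter seating rule. They proved Hausdorff convergence for the version of the chain with fluctuating population size.
- Féray and Rivera-Lopez [FR] derived the theorem of [RR] from a general commutation relation, and added intertwining, spectral and separation-distance results.

These limit theorems give no pathwise rate. Their topology also does not control the number of tables, which is of order $n^\alpha$. For a single time in stationarity, $K/n^\alpha$ converges to the $\alpha$-diversity [Pi], and Dolera and Favaro [DoF] proved a Berry–Esseen bound of order $n^{-\alpha}$ when $\theta>0$.

### Results

Let $X_n$ have initial law $\mu$, and let the limit process $Y$ have initial law $\nu$. For a distance $\varrho$ define
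$$\mathcal W_n(\varrho;\delta,T)=\inf\ \mathbb E\Big[1\wedge\sup_{\delta\le t\le T}\varrho\big(X_n(\lfloor n^2t\rfloor),Y(t)\big)\Big],$$
where the infimum is over all couplings of the two processes. Put
$$\varepsilon=\tfrac1n+\inf\mathbb E\, d(X_n(0),Y(0)),$$
with the infimum over couplings of $\mu$ and $\nu$.

The sampling kernel $\Lambda_n$ from $\mathcal U$ to $\mathcal C_n$ is defined as in [Gn]. Take $n$ independent uniform points in $[0,1]$. Seat two points together exactly when they lie in the same block of $u$, and order the tables from left to right.

**Theorem 1.** There is a Feller diffusion $Y$ on $\mathcal U$, with a unique stationary law $\pi$, such that for all $n\ge2$ and all $\mu,\nu$,
$$\mathcal W_n(d;0,T)\le C\varepsilon^{1/4}\sqrt{\log(2/\varepsilon)}.$$
If $\mu=\nu\Lambda_n$, then $\mathcal W_n(d;0,T)\le C\sqrt{(\log n)/n}$. When $\theta_2=\alpha$, $Y$ is the diffusion of [RR].

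This contains the main theorem of [RR]. We do not claim that these two rates are optimal.

Now let $\alpha>0$. Write $\mathcal N_v(h,z)$ for the number of blocks of $v$ that are contained in $[0,z]$ and longer than $h$. Let $\mathcal I$ be the set of $v\in\mathcal U$ of Lebesgue measure one for which the *diversity*
$$\ell_v(z)=\Gamma(1-\alpha)\lim_{h\downarrow0}h^\alpha\mathcal N_v(h,z)$$
exists and is finite for all $z\in[0,1]$. We attach marks to blocks as follows.

- For $v\in\mathcal I$, the block with right endpoint $z$ has mark $\ell_v(z)$, and $S(v)=\ell_v(1)$.
- For $\sigma\in\mathcal C_n$, the $i$th block has length $\sigma_i/n$ and mark $i/n^\alpha$, and $S(\sigma)=K(\sigma)/n^\alpha$.

Write $\ell(I)$ for the mark of a block $I$. For two such objects $x,y$, put $d_S(x,y)=|S(x)-S(y)|$ and
$$d_\alpha(x,y)=\inf\max\Big\{\sum_{I\leftrightarrow I'}\big||I|-|I'|\big|+\sum_{I\text{ unmatched}}|I|,\ \ \sup_{I\leftrightarrow I'}|\ell(I)-\ell(I')|,\ \ d_S(x,y)\Big\}.$$
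The infimum is over order-preserving partial matchings $\leftrightarrow$ of the blocks. The second sum includes the unmatched blocks of both objects. We call the first entry of the maximum the *mass distortion*. Composing matchings gives the triangle inequality. On $\mathcal I$, the distance $d_\alpha$ is within a factor two of the diversity metric of Forman, Pal, Rizzolo and Winkel [FPRW].

Set
$$s_n=n^{-\alpha/2}\sqrt{\log n},\qquad r_n=s_n+n^{\alpha-1}.$$

**Theorem 2 (main result).** Let $0<\alpha<1$.

(a) From any initial law, almost surely $Y(t)\in\mathcal I$ for all $t>0$, and $Y$ is $d_\alpha$-continuous on $(0,\infty)$.

(b) For $0<\delta<T$ there are $c,C,n_0>0$ such that, for all $n\ge n_0$ and all $\mu,\nu$,
$$c\,r_n\le\mathcal W_n(d_\alpha;\delta,T)\le C(r_n+\varepsilon),\qquad c\,s_n\le\mathcal W_n(d_S;\delta,T)\le C(s_n+\varepsilon).$$

(c) If both processes are stationary, these bounds hold with $\delta=0$ and without the term $\varepsilon$.

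Thus the hypothesis of [RR] already implies convergence in the diversity metric, locally uniformly on $(0,\infty)$. Time zero must be excluded in general: the states $(1,\dots,1)$ converge in $d$, but have $S=n^{1-\alpha}$.

Ranking the tables gives Petrov's chain, and every pair $0<\alpha<1$, $\theta>-\alpha$ arises in this way. So the number of parts of Petrov's chain, divided by $n^\alpha$, converges as a process to the diversity of Petrov's diffusion, with optimal rate $s_n$.

To my knowledge, the convergence in Theorem 2(b,c) is new even without a rate, and so are all the rates above. Part (a) is included to make (b) meaningful; path properties of this kind are known for the processes of [FRSW]. The qualitative part of Theorem 1 could also be deduced from [FR] and Lemma 4 below.

**Idea of the proof.** We couple the processes so that, on a very fine time grid, the chain is a sample from the diffusion. We then show that, with overwhelming probability, close to a fraction $\alpha$ of the tables in every initial segment of the row are singletons. This one estimate controls both the bias of the sampled table counts and their drift in time. The lower bound holds because the diversity of $Y$ is rougher than the table count of the chain on time scales below $1/n$.

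**Conventions.** Constants $c,C>0$ may depend on $\alpha,\theta_1,\theta_2,\delta,T$, but not on $n$ or on initial laws. Kernels compose from left to right, and $\|\cdot\|_{TV}\le1$. We use Freedman's inequality [Fr] in the following form. If $\mathcal M$ is a martingale started at $0$ with increments bounded by $2$, then for $v,y>0$,
$$\mathbb P\big(\exists j:\ |\mathcal M_j|\ge C(\sqrt{vy}+y),\ \langle\mathcal M\rangle_j\le v\big)\le2e^{-y}.\tag{1}$$

## 2. Sampling, intertwining and the limit semigroup

Let $D^{n,m}$ and $U^{m,n}$ be the products of down-steps and of up-steps between sizes $m\le n$. Clearly $\Lambda_nD^{n,m}=\Lambda_m$.

**Lemma 3.**

(a) $\|\Lambda_m(u,\cdot)-\Lambda_m(v,\cdot)\|_{TV}\le4m^2d(u,v)$.

(b) $\|D^{n,m}(\sigma,\cdot)-\Lambda_m(\iota\sigma,\cdot)\|_{TV}\le m^2/(2n)$.

(c) If $\xi\sim\Lambda_n(u,\cdot)$, then $\mathbb P(d(\xi,u)>x)\le2e^{-2nx^2}$.

*Proof.* (a) Use the same points for $u$ and $v$. Suppose two points lie in a common block $I$ of $v$, but not in a common block of $u$. Then one of them is within $d(u,v)$ of an endpoint of $I$. For a given pair, this has probability at most $\sum_I4d(u,v)|I|\le4d(u,v)$. Exchange $u$ and $v$, and sum over pairs.

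(b) Compare sampling customers with and without replacement.

(c) Let $x_{(i)}$ be the ordered points, with $x_{(0)}=0$ and $x_{(n+1)}=1$. The complement of $\iota\xi$ consists of those $i/n$ for which $[x_{(i)},x_{(i+1)}]$ meets $u^c$. So $d(\xi,u)$ is at most the Kolmogorov–Smirnov statistic of the points. Apply the Dvoretzky–Kiefer–Wolfowitz inequality. ∎

The use of commutation relations follows [Fu, FR]. Put $\lambda_1=0$ and $\lambda_n=n(n-1+\theta)$ for $n\ge2$. Let $A_n=\lambda_{n+1}(Q_n-\mathrm{Id})$.

**Lemma 4.** For $n\ge2$ we have $A_n=\lambda_n(D_nU_{n-1}-\mathrm{Id})$. Consequently $A_nD^{n,m}=D^{n,m}A_m$.

*Proof.* Label the customers of $\sigma\in\mathcal C_n$. The row $\lambda_{n+1}Q_n(\sigma,\cdot)$ is the sum of the seating weights over all choices of the customer to be removed. Removing the newcomer returns $\sigma$, with total weight $n+\theta$.

Fix an old customer $x$. Compare seating the newcomer and then removing $x$ with the reverse order. The weights agree except for the outcome in which the newcomer replaces $x$, and this outcome returns $\sigma$.

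- If the table of $x$ has size $m\ge2$, the two weights of this outcome are $m-\alpha$ and $m-1-\alpha$.
- If $x$ sits alone between gaps of weights $a$ and $b$, then one of these gaps is interior, since $n\ge2$. The two weights are $a+(1-\alpha)+b$ and $a+b-\alpha$.

The difference is $1$ in both cases. Hence $\lambda_{n+1}Q_n=\lambda_nD_nU_{n-1}+(2n+\theta)\mathrm{Id}$. Since $\lambda_{n+1}-\lambda_n=2n+\theta$, this is the first claim. It gives $A_nD_n=\lambda_nD_n(U_{n-1}D_n-\mathrm{Id})=D_nA_{n-1}$. ∎

Let $E_m=D^{n,m}U^{m,n}$. By Lemma 4, $A_nE_m=\lambda_m(E_{m-1}-E_m)$ for $m\ge2$, and $A_nE_1=0$. Since $E_n=\mathrm{Id}$, induction on $j$ and then Poissonization give
$$Q_n^{\,j}=\mathbb E\big[E_{\widehat M_n(j)}\big],\qquad e^{tA_n}=\mathbb E\big[E_{M_n(t)}\big].\tag{2}$$
Here $\widehat M_n$ and $M_n$ are death chains started at $n$. They move from $m$ to $m-1$ with probability $\lambda_m/\lambda_{n+1}$ per step and at rate $\lambda_m$, respectively. So the state at a given time is obtained by a run of up-steps from a random *seed*. An unordered analogue appears in [GRSZ].

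Let $\tau_m=\sum_{i>m}\mathbf e_i/\lambda_i$, with independent standard exponentials $\mathbf e_i$, and let $M(t)=\min\{m\ge1:\tau_m\le t\}$. We can take $M_n(t)=M(\tau_n+t)$. For $t>0$ we then have $M_n(t)\le M(t)$, with equality for all large $n$. Also $\mathbb P(M(t)=1)>0$. For $m\ge3$ we have $\mathbb Ee^{m\tau_m}=\prod_{i>m}(1-m/\lambda_i)^{-1}\le C$, so
$$\mathbb P(M(t)>m)\le Ce^{-mt}.\tag{3}$$

Let $N$ be an independent Poisson process of rate $\lambda_{n+1}$, and put $t=j/(2\lambda_{n+1})$. Then $\mathbb P(N(t)\le j)\ge\frac12$, and $\widehat M_n(N(t))$ has the law of $M_n(t)$. Hence $\mathbb P(\widehat M_n(j)>m)\le2\mathbb P(M(t)>m)$. Lemma 3 gives $\|\mu D^{n,m}-\nu\Lambda_m\|_{TV}\le4m^2\varepsilon$. By (2) and (3), for $j\ge1$,
$$\|\mu Q_n^{\,j}-\nu\Lambda_nQ_n^{\,j}\|_{TV}\le4\varepsilon\,\mathbb E\widehat M_n(j)^2\le C\varepsilon(1+n^2/j)^2.\tag{4}$$

**The semigroup.** We use the method of intertwiners [BO, FR]. By Lemma 3, each function $\Lambda_mg$ is continuous, and $\Lambda_n(f\circ\iota)\to f$ uniformly for $f\in C(\mathcal U)$. So the functions $\Lambda_mg$ form a dense subspace of $C(\mathcal U)$.

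Consider the Markov operators $f\mapsto\Lambda_ne^{tA_n}(f\circ\iota)$. By Lemmas 3(b) and 4, their values at $f=\Lambda_mg$ converge uniformly to $\Lambda_me^{tA_m}g$. They therefore converge strongly to a Markov operator $P_t$ on $C(\mathcal U)$, and
$$P_t\Lambda_m=\Lambda_me^{tA_m}.\tag{5}$$
By (5) and density, $(P_t)$ is a Feller semigroup. Let $Y$ be the associated process.

For $m\ge2$, its generator sends $\Lambda_m(\cdot,\rho)$ to $\lambda_m(\Lambda_{m-1}U_{m-1}-\Lambda_m)(\cdot,\rho)$. In the notation of [RR], $\Lambda_m(\cdot,\rho)=g(\rho)m^o_\rho$. So when $\theta_2=\alpha$ this is the generator of [RR] on its core, and the two processes coincide.

By (2), $e^{tA_n}(\sigma,\cdot)\to\pi_n:=U^{1,n}((1),\cdot)$ as $t\to\infty$. Thus $\pi_n$ is the unique stationary law of $X_n$. By (5), compactness and density, $P_t(u,\cdot)$ converges for every $u$ to the unique law $\pi$ with $\pi\Lambda_n=\pi_n$ for all $n$. This is the unique stationary law of $Y$.

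Finally, (2) and (5) give $P_t\Lambda_n(u,\cdot)\ge\mathbb P(M(t)=1)\,\pi\Lambda_n$. Apply this to $f\circ\iota$ with $f\ge0$ continuous, and let $n\to\infty$:
$$P_t(u,\cdot)\ge\mathbb P(M(t)=1)\,\pi.\tag{6}$$

## 3. The coupling and the proof of Theorem 1

A *marker* sits in a gap. When a table opens in that gap, the marker goes to one side of it. Unless stated otherwise, each marker has a fixed preferred side. When a table disappears, the two adjacent gaps merge.

Let $Z$, $L$ and $L_1$ be the numbers of customers, tables and singleton tables to the left of a marker. In an up-step, the total weight for opening a table to its left is
$$\alpha L+w,\qquad |w|\le C.\tag{7}$$
The term $w$ accounts for the end gaps and the marker's own gap.

**Lemma 5.** For any initial state and $x,t\in(0,1]$,
$$\mathbb P\Big(\max_{j\le n^2t}d(X_n(j),X_n(0))>2x\Big)\le\frac Cx e^{-cx^2/t}.$$

*Proof.* By (7), an up-step increases $Z$ with probability $p=(Z+w)/(n+\theta)$. A full step changes $Z$ by at most one, with conditional mean $p-(Z+p)/(n+1)=O(1/n)$. By Azuma's inequality, $Z/n$ moves by more than $x$ within $n^2t$ steps with probability at most $Ce^{-cx^2/t}$. (The total drift is $O(t)$, and the bound is trivial when $x\le Ct$.)

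Call the points of $(\iota\sigma)^c$ the *cuts* of $\sigma$. Select the first and last cut of $X_n(0)$ in each interval $[ix,(i+1)x]$. Place two markers, one with each preferred side, at every selected cut. Suppose none of these $O(1/x)$ markers moves by more than $x$.

Every initial cut is then within $2x$ of a current cut. Conversely, both endpoints of an initial block $(a,b)$ of length greater than $2x$ were selected. The two markers that stay next to its table do not meet, so the table survives and covers $(a+x,b-x)$. Hence every current cut is within $x$ of an initial cut. ∎

Put $\omega(t)=\sqrt{t\log(2+1/t)}$. Integrating Lemma 5, and using $d\le1$ for $t>1$, gives for all $t>0$ and $p<\infty$
$$\Big\|\max_{j\le n^2t}d(X_n(j),X_n(0))\Big\|_p\le C_p\,\omega(t).\tag{8}$$

Write $\widetilde X_n(t)=X_n(N(t))$, with $N$ independent of $X_n$. This chain has generator $A_n$. Start it from $\Lambda_n(u,\cdot)$. By (5) and Lemma 3(c), $\iota\widetilde X_n(0)\to u$ in probability, and the law of $\iota\widetilde X_n(t)$ tends to $P_t(u,\cdot)$. Since $N(t)/n^2\to t$, (8) gives $\|d(Y(t),Y(0))\|_p\le C_p\omega(t)$ for every initial law.

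By Kolmogorov's criterion, $Y$ has continuous paths. Moreover, its $\frac13$-Hölder constant $H$ on $[0,T+1]$ satisfies $\mathbb EH^p\le C_p$ for all $p$.

Call the multiples of $n^{-9}$ *grid times*, and let $t_*$ be the last grid time not exceeding $t$.

**Lemma 6.** If $\mu=\nu\Lambda_n$, then $(X_n,N)$ and $Y$ can be coupled so that, at each grid time $t$, the law of $\widetilde X_n(t)$ given $Y(t)$ is $\Lambda_n(Y(t),\cdot)$.

*Proof.* This is the construction of Diaconis and Fill [DiF]. Put $h=n^{-9}$, $P=P_h$, $Q=e^{hA_n}$ and $\Lambda=\Lambda_n$, so that $P\Lambda=\Lambda Q$. Start a chain $(y_i,x_i)$ from $\nu(dy)\Lambda(y,x)$. From $(y,x)$, draw $x'$ from $Q(x,\cdot)$, and then draw $y'$ from
$$P(y,dy')\Lambda(y',x')/(P\Lambda)(y,x').$$
If the denominator vanishes, choose $y'$ arbitrarily. Then $(x_i)$ is a $Q$-chain.

Suppose that, given $y_0,\dots,y_i$, the law of $x_i$ is $\Lambda(y_i,\cdot)$. Since $\Lambda Q=P\Lambda$, the conditional law of $(y_{i+1},x_{i+1})$ is $P(y_i,dy')\Lambda(y',x')$. By induction, $(y_i)$ is a $P$-chain and the required conditional laws hold. Now sample $Y$ and $(X_n,N)$ from their conditional laws given the respective grid values. ∎

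The discrepancy between the two clocks is measured by
$$V=1+n^{-1}\sup_{t\le T+1}\big|N(t_*)-\lfloor n^2t\rfloor\big|.$$
Since $\lambda_{n+1}=n^2+O(n)$, Doob's inequality gives $\mathbb EV^2\le C$.

*Proof of Theorem 1.* First let $\mu=\nu\Lambda_n$, and use the coupling of Lemma 6. By Lemmas 3(c) and 5 and a union bound, the following hold with probability at least $1-C/n$:

- $V\le n$;
- $d(\widetilde X_n(t),Y(t))\le C\sqrt{(\log n)/n}$ at all grid times $t\le T$;
- $d(X_n(j),X_n(j+i))\le C\sqrt{(\log n)/n}$ for all $j\le(T+1)n^2$ and $i\le n$.

On this event the uniform error is at most $CV\sqrt{(\log n)/n}+Hn^{-3}$. This proves the second bound.

For general $\mu$, let $X_n'$ start from $\nu\Lambda_n$. Under a maximal coupling [Gr], $X_n$ and $X'_n$ agree from a time $\tau$ onwards, and $\mathbb P(\tau>j)$ equals the left side of (4). Let $\Psi(t)$ be the sum of the maximal displacements of the two chains during the first $n^2t$ steps. Comparing both chains with their common state at time $\tau$ gives $\sup_jd(X_n(j),X'_n(j))\le2\Psi(\tau/n^2)$.

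Put $t_i=2^i\sqrt\varepsilon$. By (4), $\mathbb P(\tau>n^2t_i)\le C4^{-i}$ when $t_i\le1$. By (8), $\|\Psi(t_{i+1})\|_2\le C2^{i/2}\omega(t_0)$. Therefore
$$\mathbb E\sup_jd(X_n(j),X_n'(j))\le2\mathbb E\Psi(t_0)+2\sum_{i:\,t_i\le1}\|\Psi(t_{i+1})\|_2\,\mathbb P(\tau>n^2t_i)^{1/2}+\mathbb P(\tau>n^2)\le C\omega(\sqrt\varepsilon).$$
Glue this coupling to that of $X_n'$ and $Y$, and use $\varepsilon\ge1/n$. ∎

## 4. Balanced compositions and regular partitions

From now on $\alpha>0$. For $\sigma\in\mathcal C_n$ put
$$\Delta(\sigma)=\max_{0\le i\le K(\sigma)}\big|\#\{j\le i:\sigma_j=1\}-\alpha i\big|,\qquad G(\sigma)=\sum_i\sqrt{\sigma_i}.$$
Call $\sigma$ *balanced* if $\Delta(\sigma)\le B\sqrt{(K(\sigma)+n^\alpha)\log n}$. The constant $B$ is fixed by the next lemma.

**Lemma 7.** There is $B=B(\alpha,\theta_1,\theta_2)$ such that, for all $n\ge2$, all initial laws and all $t\ge\delta/2$,
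$$\mathbb P\big(\widetilde X_n(t)\text{ is not balanced}\big)\le Cn^{-30}.$$

*Proof.* By (2) and (3), it suffices to consider a run of up-steps $\rho_m,\dots,\rho_n$ from a fixed seed of size $m\le n^{\alpha/2}$.

*One marker.* Put a marker in a gap of the seed. Whenever its gap is split, let it choose a side by an independent fair coin. Formula (7) still holds, with half the weight of the marker's own gap included in $w$.

Let $\Delta_j$ be the value of $L_1-\alpha L$ at size $j$. It increases by $1-\alpha$ with probability $(\alpha L+w_j)/(j+\theta)$. It decreases by $1$ with probability $(1-\alpha)L_1/(j+\theta)$. Otherwise it is unchanged. With $b_j=(1-\alpha)/(j+\theta)\in(0,1)$, this gives
$$\Delta_{j+1}=(1-b_j)\Delta_j+b_jw_j+\xi_{j+1}.$$
The $\xi_{j+1}$ are martingale differences bounded by $2$, with conditional variance at most $CK(\rho_j)/j$.

Put $\gamma_j=\prod_{i=j}^{n-1}(1-b_i)\le C(j/n)^{1-\alpha}$. Then
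$$\Delta_n=\gamma_m\Delta_m+\sum_{j=m}^{n-1}(\gamma_{j+1}-\gamma_j)w_j+\sum_{j=m}^{n-1}\gamma_{j+1}\xi_{j+1}.$$
The first two terms are together at most $m+C$ in absolute value. Since $K(\rho_j)$ is nondecreasing, the martingale in the last term has predictable variation at most
$$CK(\rho_n)\sum_{j<n}(j/n)^{2-2\alpha}/j\le CK(\rho_n).$$
Apply (1) for each of the at most $n$ possible values of $K(\rho_n)$. For every $q$ we obtain $C_q$ such that
$$\mathbb P\Big(|\Delta_n|>m+C_q\big(\sqrt{K(\rho_n)\log n}+\log n\big)\Big)\le n^{-q}.\tag{9}$$

*All gaps.* Call a gap of $\rho_n$ bad if its value of $|L_1-\alpha L|$ exceeds the threshold in (9). Each gap of $\rho_n$ descends from a unique gap of the seed, through some number $\zeta$ of splittings. Given the run, the marker started in that seed gap ends in the given gap with probability $2^{-\zeta}$. Writing $\zeta$ also for the number of coins tossed by a marker, we get
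$$\mathbb E\,\#\{\text{bad gaps}\}=\sum_{\text{seed gaps}}\mathbb E\big[2^\zeta;\ \text{the marker ends in a bad gap}\big].$$
At size $j$ the marker's gap is split with conditional probability at most $C/j$. So $\mathbb E4^\zeta\le\prod_{j<n}(1+3C/j)\le n^{C'}$, where $C'$ does not depend on $q$. By Cauchy–Schwarz and (9), the expected number of bad gaps is at most $(m+1)n^{(C'-q)/2}$. Take $q$ large, and then $B$ large. ∎

For $v\in\mathcal U$, let $f_m(v)$ be the probability that a sample from $\Lambda_m(v,\cdot)$ is not balanced. Let $R(v)$ be the least integer $R\ge2$ such that $f_m(v)\le1/m$ for all $m\ge R$. Put $R(v)=\infty$ if there is none.

**Lemma 8.** The variable $R^*=\sup_{\delta/2\le t\le T+1}R(Y(t))$ satisfies $\mathbb P(R^*>m)\le Cm^{-9}$.

*Proof.* By (5) and Lemma 7, $\mathbb Ef_m(Y(t))\le Cm^{-30}$ for $t\ge\delta/2$. By Lemma 3(a), $f_m(Y(t))$ changes by at most $4Hm^{-2}$ over a time interval of length $m^{-12}$. A union bound over $Cm^{12}$ equally spaced times gives
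$$\mathbb P\Big(\sup_{\delta/2\le t\le T+1}f_m(Y(t))>\frac1m\Big)\le\mathbb P(H>m/8)+Cm^{12}\cdot2m\cdot m^{-30}\le Cm^{-10}.$$
Sum this bound over all indices at least $m$. ∎

To treat both rates together, put $\varrho_n=d_\alpha/r_n+d_S/s_n$.

**Lemma 9.** Suppose $R(v)\le R<\infty$. Then $v\in\mathcal I$. Moreover, for $n\ge2$, a sample $\xi\sim\Lambda_n(v,\cdot)$ satisfies, with probability at least $1-n^{-20}$,
$$K(\xi)\le CRn^\alpha,\qquad G(\xi)\le CRnr_n,\qquad\varrho_n(\xi,v)\le CR^2.\tag{10}$$

*Proof.* We may take $R=R(v)$.

*Step 1: expected table counts.* Let $\Phi_m(z)$ be the expected number of tables of an $m$-sample that contain a point of $[0,z]$. Let $z\in v^c$. The points in $[0,z]$ then fill an initial segment of the row, with $L$ tables and $L_1$ singletons, say.

The $m$th point increases $L$ exactly when it is one of these singletons. By exchangeability, $\Phi_m(z)-\Phi_{m-1}(z)=\mathbb EL_1/m$. Since $\Delta\le m$ always, Jensen's inequality gives, for $m\ge R$,
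$$\Big|\Big(1-\frac\alpha m\Big)\Phi_m(z)-\Phi_{m-1}(z)\Big|=\frac{|\mathbb E(L_1-\alpha L)|}m\le\frac{B\sqrt{(\Phi_m(1)+m^\alpha)\log m}+1}m.$$
Let $a_m=\Gamma(m+1)/\Gamma(m+1-\alpha)=m^\alpha(1+O(1/m))$ and $\phi_m=\Phi_m/a_m$. Since $(1-\alpha/m)a_m=a_{m-1}$,
$$|\phi_m(z)-\phi_{m-1}(z)|\le C\,\frac{s_m}m\sqrt{1+\phi_m(1)}\qquad(m\ge R).\tag{11}$$

For $m<R$ we have $\phi_m(1)\le CR$. Since $\sum s_m/m<\infty$, the quantity $y_m=1+\max_{j\le m}\phi_j(1)$ satisfies $y_m\le CR+C\sqrt{y_m}$. Hence
$$\Phi_m(1)\le CRm^\alpha\qquad(m\ge1).\tag{12}$$
Summing (11) now shows that $\phi_m(z)$ has a limit $\ell(z)$, and that
$$\sup_{z\in v^c}|m^{-\alpha}\Phi_m(z)-\ell(z)|\le CR^2s_m\qquad(m\ge2).\tag{13}$$
For $m<R$, (13) follows from (12) and $s_m\ge c/R$.

*Step 2: the diversity.* Since $\Phi_m(1)\ge m\,\mathrm{Leb}(v^c)$, (12) shows that $v$ has full measure. We have $|e^{-mx}-(1-x)^m|\le Cx$ on $[0,1]$. So for $z\in v^c$,
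$$\Phi_m(z)=\sum_{I\subset[0,z]}\big(1-(1-|I|)^m\big)=m\int_0^\infty e^{-mh}\mathcal N_v(h,z)\,dh+O(1).$$
As in [GHP], Karamata's Tauberian theorem and the monotone density theorem [BGT, §1.7] give $\Gamma(1-\alpha)h^\alpha\mathcal N_v(h,z)\to\ell(z)$. For $z$ inside a block, $\mathcal N_v(h,z)$ equals its value at the left endpoint of that block. Thus $v\in\mathcal I$, and $\ell_v=\ell$ on $v^c$. Also, for $h\le1$,
$$\mathcal N_v(h,1)\le2\Phi_{\lceil1/h\rceil}(1)\le CRh^{-\alpha}.\tag{14}$$

*Step 3: marks.* Match each table of $\xi$ with the block that contains its points. Let $L(z)$ be the number of blocks containing a sample point in $[0,z]$. This is a sum of negatively associated indicators with mean $\Phi_n(z)$, so Chernoff bounds apply [DR].

Both $L$ and $\Phi_n$ are nondecreasing, and $\Phi_n$ is continuous on $[0,1]$. Choose at most $n+1$ points, including $0$ and $1$, between which $\Phi_n$ increases by at most one. By (12) and a union bound over these points,
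$$\sup_z|L(z)-\Phi_n(z)|\le C\sqrt{Rn^\alpha\log n}$$
outside an event of probability $\frac13n^{-20}$. This gives the bound on $K(\xi)$. Together with (13), it bounds $d_S(\xi,v)$ and all differences of matched marks by $CR^2s_n$.

*Step 4: masses.* Let $n_I$ be the number of sample points in $I$. The mass distortion is $\sum_I|n_I/n-|I||$, and $G(\xi)/n=\sum_I\sqrt{n_I}/n$. With $\varphi(x)=\min(x,\sqrt{x/n})$, both have mean at most $2\sum_I\varphi(|I|)$. By (14),
$$\sum_I\varphi(|I|)=\int_0^1\varphi'(h)\,\mathcal N_v(h,1)\,dh\le CR\big(n^{\alpha-1}+n^{-1/2}\log n\big)\le CRr_n.$$
Moving one sample point changes either quantity by at most $2/n$. By McDiarmid's inequality, each exceeds its mean by more than $C\sqrt{(\log n)/n}$ with probability at most $\frac13n^{-20}$. Since $\sqrt{(\log n)/n}\le r_n$, this proves (10). ∎

*Proof of Theorem 2(a).* Suppose $R(v),R(v')\le R$ and $d(v,v')\le1/(16n^2)$. By Lemma 3(a), the laws of their $n$-samples are within $\frac14$ in total variation. So some $\xi$ satisfies (10) for both $v$ and $v'$, and therefore
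$$\varrho_n(v,v')\le CR^2.\tag{15}$$
Thus $d$-convergence implies $d_\alpha$-convergence on each set $\{v:R(v)\le R\}$. The claim follows from Lemmas 8 and 9, since $\delta$ and $T$ are arbitrary. ∎

## 5. The upper bounds

We need to control the chain over at most $n$ steps.

**Lemma 10.** Let $X_n(0)=\sigma$. With probability at least $1-n^{-20}$, the following holds for all $1\le J\le n$ and $k\ge n^\alpha$. If $X_n(0),\dots,X_n(J)$ are balanced and each has at most $k$ tables, then
$$|K(X_n(J))-K(\sigma)|\le C\Big(\sqrt{\tfrac Jn\,k\log n}+\log n\Big),\qquad d_\alpha(X_n(J),\sigma)\le C\Big(\frac{G(\sigma)}n+\frac{\sqrt{k\log n}}{n^\alpha}\Big).$$

*Proof.* Match each surviving initial table with itself.

*Marks.* Put a marker immediately to the right of each initial table, and let it go to the left of any table opened in its gap. While the initial table survives, $L$ is its rank. Put another marker at the right end, and let it always go right. For this marker $L=K$.

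By (7), one step changes $L$ by at most one, with conditional mean
$$\frac{\alpha L+w}{n+\theta}-\frac{L_1+O(1)}{n+1}=\frac{\alpha L-L_1}n+O(1/n).$$
The change is nonzero with probability at most $CK/n$. Under the hypothesis of the lemma, the total drift over $J$ steps is therefore at most $C(J/n)\sqrt{k\log n}$ in absolute value. The predictable variation is at most $CJk/n$.

Apply (1), with a union bound over the markers, over $J$, and over integers $k\le n$. Outside an event of probability $\frac12n^{-20}$, the hypothesis implies that every $L$ changes by at most $C(\sqrt{(J/n)k\log n}+\log n)$. This gives the first claim and controls the marks.

*Masses.* Let $\sigma_i+x_i$ be the current size of the $i$th initial table, taken to be zero once the table has disappeared. The new tables hold $-\sum_ix_i$ customers. So the mass distortion is at most $2F/n$, where
$$F=\sum_ig_i(x_i),\qquad g_i(x)=\sqrt{\sigma_i+x^2}.$$

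In one step, $x_i$ changes by at most one. Its conditional mean change is $O(1/n)$, by the computation in Lemma 5 with $w=-\alpha$. Since $x_i$ is an integer, it changes with probability at most $C(\sigma_i+x_i)/n\le Cg_i(x_i)^2/n$. Also $|g_i'|\le1$, and $g_i''\le C\sigma_i/g_i(x_i)^3$ on $[x_i-1,x_i+1]$. By Taylor's formula, the conditional mean increment of $F$ is at most
$$\frac Cn\sum_i\Big(1+\frac{\sigma_i}{g_i(x_i)}\Big)\le\frac{CG(\sigma)}n.$$
Initially $F=G(\sigma)$, and its increments are bounded by $2$. By Azuma's inequality, $F\le CG(\sigma)+C\sqrt{n\log n}$ throughout the first $n$ steps, outside an event of probability $\frac12n^{-20}$. Finally, $\sqrt{(\log n)/n}\le n^{-\alpha}\sqrt{k\log n}$. ∎

*Proof of the upper bounds in Theorem 2.* First let $\mu=\nu\Lambda_n$, take $n$ large, and use the coupling of Lemma 6. Let $\mathcal E$ be the event that all of the following hold.

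1. At each grid time $t\in[\delta/2,T+1]$, $\widetilde X_n(t)$ is balanced and satisfies (10) with $v=Y(t)$ and $R=R(Y(t))$.
2. $N$ jumps at most once between consecutive grid times in $[0,T+1]$.
3. The event of Lemma 10 holds for the chain restarted at each step $j\le(T+1)n^2$.
4. $H\le n/16$ and $V\le n\min(\delta,1)/8$.

Item 1 fails with probability $O(n^{9-20})$, by Lemmas 6–9. Item 2 fails with probability $O(n^9\cdot n^{-14})$, item 3 with probability $O(n^{-18})$, and item 4 with probability $O(n^{-2})$. So $\mathbb P(\mathcal E^c)\le Cn^{-2}$.

Work on $\mathcal E$. Let $\mathcal J$ be the set of integers in $[n^2\delta-nV,\ n^2T+nV]$. By items 2 and 4, every $j\in\mathcal J$ equals $N(t)$ for some grid time $t\in[\delta/2,T+1]$. So each $X_n(j)$ with $j\in\mathcal J$ is balanced, and has $K\le CR^*n^\alpha$ and $G\le CR^*nr_n$. By item 3, whenever $j,j+J\in\mathcal J$ and $0\le J\le n$,
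$$\varrho_n(X_n(j),X_n(j+J))\le CR^*,\qquad d_S(X_n(j),X_n(j+J))\le C\big(\sqrt{R^*J/n}+s_n\big)s_n.\tag{16}$$

Let $t\in[\delta,T]$. The indices $\lfloor n^2t\rfloor$ and $N(t_*)$ lie in $\mathcal J$ and differ by at most $nV$. Compare successively $X_n(\lfloor n^2t\rfloor)$, $\widetilde X_n(t_*)$, $Y(t_*)$ and $Y(t)$. The first comparison uses (16) at most $\lceil V\rceil$ times, and the second uses item 1. The third uses (15), which applies because $d(Y(t_*),Y(t))\le Hn^{-3}\le1/(16n^2)$. We obtain
$$\sup_{\delta\le t\le T}\varrho_n\big(X_n(\lfloor n^2t\rfloor),Y(t)\big)\le C\big(R^*V+(R^*)^2\big).$$
The right side has bounded expectation by Lemma 8. Hence $\mathcal W_n(d_\alpha;\delta,T)\le Cr_n$ and $\mathcal W_n(d_S;\delta,T)\le Cs_n$.

For general $\mu$, (4) lets us couple $X_n$ with a chain started from $\nu\Lambda_n$ so that they agree from step $\lfloor n^2\delta\rfloor$ onwards, with probability at least $1-C\varepsilon$. This gives the upper bounds in (b).

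For (c), recall that $\pi_n=\pi\Lambda_n$. Apply the first case on $[1,T+1]$, and shift time by $1$. ∎

## 6. The lower bounds

Consider an infinite run of up-steps $(\rho_j)_{j\ge m}$ from a seed with $m$ customers and $k$ tables. Put
$$\kappa_j=K(\rho_j)+\theta/\alpha>0,\qquad\kappa=\kappa_m,\qquad\beta=m+\theta\ge\alpha\kappa.$$
At size $j$, $\kappa_j$ increases by one with probability $\alpha\kappa_j/(j+\theta)$. These probabilities have divergent sum, so $K(\rho_j)\to\infty$. For each integer $s\ge0$, a one-step computation shows that
$$\frac{\Gamma(\kappa_j+s)\,\Gamma(j+\theta)}{\Gamma(\kappa_j)\,\Gamma(j+\theta+\alpha s)}$$
is a martingale. The case $s=1$ shows that $S_\infty=\lim K(\rho_j)/j^\alpha$ exists almost surely. The martingale of index $2s$ shows that the one of index $s$ is bounded in $L^2$. This gives the classical moment formula (cf. [Pi, §3.3])
$$\mathbb ES_\infty^s=e^{\psi(s)},\qquad\psi(s)=\log\frac{\Gamma(\kappa+s)\,\Gamma(\beta)}{\Gamma(\kappa)\,\Gamma(\beta+\alpha s)}.\tag{17}$$

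By Lemma 9, $S(Y(t))$ is the limit in probability of $K/n^\alpha$ for $n$-samples from $Y(t)$. By (2) and (5), this gives the following description.

$(*)$ *If $Y(0)=v$ and $t>0$, then $S(Y(t))$ has the law of $S_\infty$ for a seed drawn from $\Lambda_{M(t)}(v,\cdot)$.*

In the same way, under $\pi$ the variable $S$ has the law of $S_\infty$ for the seed $(1)$. In particular $\pi(S>0)>0$.

**Lemma 11.** For $k$ large enough, uniformly in the seed and in $x\in\mathbb R$,
$$\mathbb P\big(S_\infty\ge\tfrac12\kappa\beta^{-\alpha}\big)\ge\tfrac18,\qquad\mathbb P\Big(|\log S_\infty-x|\ge c\sqrt{(\log\kappa)/\kappa}\Big)\ge\tfrac14\kappa^{-1/2}.$$
Here $\log0=-\infty$.

*Proof.* The function $(\log\Gamma)''(y)$ is decreasing, and lies between $1/y$ and $1/y+1/y^2$. Since $\beta\ge\alpha\kappa$, for large $\kappa$ and $0\le y\le\kappa$ we have
$$\frac{1-\alpha}{4\kappa}\le\frac{1-\alpha}{\kappa+y}-\frac1{(\kappa+y)^2}\le\psi''(y)\le\frac2\kappa.$$
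So $g(s)=\psi(2s)-2\psi(s)=\int_0^s\!\int_0^s\psi''(a+b)\,da\,db$ satisfies
$$\frac{(1-\alpha)s^2}{4\kappa}\le g(s)\le\frac{2s^2}\kappa\qquad(2s\le\kappa).$$
By (17) and the Paley–Zygmund inequality,
$$\mathbb P\big(S_\infty^s\ge\tfrac12e^{\psi(s)}\big)\ge\tfrac14e^{-g(s)}.\tag{18}$$
Taking $s=1$ and using $\Gamma(\beta+\alpha)\le\beta^\alpha\Gamma(\beta)$ gives the first claim.

Now take $s=\lfloor\frac14\sqrt{\kappa\log\kappa}\rfloor$. Then $g(2s)\le\frac12\log\kappa$ and $g(s)\ge c\log\kappa$. Markov's inequality, and (18) at $2s$, give
$$\mathbb P\Big(\log S_\infty\le\frac{\psi(s)+\log2}s\Big)\ge\frac12,\qquad\mathbb P\Big(\log S_\infty\ge\frac{\psi(2s)-\log2}{2s}\Big)\ge\frac14\kappa^{-1/2}.$$
The second threshold exceeds the first by $(g(s)-3\log2)/(2s)\ge c\sqrt{(\log\kappa)/\kappa}$. Any $x$ is at distance at least half this gap from one of the two half-lines. ∎

**Lemma 12.** Put $\chi(h)=h^{\alpha/2}\sqrt{\log(1/h)}$. There are $c,p,h_0>0$ such that, for all initial laws and all $h\le h_0$, each of the following events has probability at least $p$:

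(i) $d_S(Y(t),Y(t+h))\ge c\chi(h)$ for some $t\in[\delta,T-h]$;

(ii) the blocks of $Y(\delta)$ of length at most $h$ have total length at least $ch^{1-\alpha}$.

*Proof.* By (6) and the Markov property at time $\delta$, it suffices to treat the stationary process, with $[\delta,T]$ shifted to $[0,T-\delta]$. By stationarity and Theorem 2(a), $S(Y(\cdot))$ is then continuous on $[0,\infty)$.

(ii) For $v\in\mathcal I$, the total length in question is at least $\frac h2\big(\mathcal N_v(h/2,1)-\mathcal N_v(h,1)\big)$. After division by $h^{1-\alpha}$, this tends to $(2^\alpha-1)S(v)/(2\Gamma(1-\alpha))$. The claim follows from $\pi(S>0)>0$.

(i) By (3), choose $C_0$ such that $\mathbb P(M(h)\le C_0/h)\ge\frac12$ for all $h\le1$. Put $c_0=\frac12(C_0+|\theta|)^{-\alpha}$. By continuity, there are $\Theta>1$ and $t_0\in(0,T-\delta]$ such that the event
$$\mathcal F=\{1/\Theta\le S(Y(t))<c_0\Theta\ \text{ for all }t\le t_0\}$$
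has positive probability.

Let $h$ be small and put $k_h=\lceil\Theta h^{-\alpha}\rceil$. Consider a seed with at most $C_0/h$ customers.

- If it has more than $k_h$ tables, then $\kappa\ge k_h$, because $\theta/\alpha>-1$. By Lemma 11, $S_\infty\ge c_0\Theta$ with probability at least $\frac18$.
- Otherwise, run the up-steps until there are exactly $k_h$ tables, and apply Lemma 11 to the resulting seed. For any fixed $x$, we get $|\log S_\infty-x|\ge c\chi(h)$ with probability at least $ch^{\alpha/2}$.

By $(*)$, for every starting state $v\in\mathcal I$ with $S(v)>0$,
$$\mathbb P_v\Big(|\log S(Y(h))-\log S(v)|\ge c\chi(h)\ \text{ or }\ S(Y(h))\ge c_0\Theta\Big)\ge ch^{\alpha/2}.$$
Apply this at the times $0,h,2h,\dots$. The probability that $\mathcal F$ holds and that the first $\lfloor t_0/h\rfloor$ increments of $\log S(Y)$ are all smaller than $c\chi(h)$ in absolute value is at most
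$$(1-ch^{\alpha/2})^{\lfloor t_0/h\rfloor}.$$
This tends to $0$ as $h\to0$. On $\mathcal F$, an increment of $\log S$ of size at least $c\chi(h)$ is an increment of $S$ of size at least $c\chi(h)/\Theta$. ∎

*Proof of the lower bounds in Theorem 2.* Let $c$ and $p$ be as in Lemma 12, and let $\mu$ be arbitrary. Let $\nu'$ be the image of $\mu$ under $\iota$. By (4), with probability $1-O(1/n)$ the chain agrees from step $\lfloor n^2\delta\rfloor$ onwards with a chain started from $\nu'\Lambda_n$. Estimate (16) applies to the latter chain. By Lemma 8, the variable $R^*$ in it is bounded by a constant with probability at least $1-p/4$.

So there is $C_1$ with the following property. For each $\eta\in(0,\frac12)$ and all $n\ge n_0(\eta)$, with probability at least $1-p/2$,
$$\sup_{\delta\le t\le T-\eta/n}d_S\Big(X_n(\lfloor n^2t\rfloor),X_n(\lfloor n^2(t+\eta/n)\rfloor)\Big)\le C_1\eta^{1/2}s_n.\tag{19}$$
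Lemma 12(i) with $h=\eta/n$ shows that, with probability at least $p$,
$$\sup_{\delta\le t\le T-\eta/n}d_S\big(Y(t),Y(t+\eta/n)\big)\ge c\,\eta^{\alpha/2}s_n.\tag{20}$$

Since $\alpha<1$, we can fix $\eta$ so that $C_1\eta^{1/2}\le\frac12c\,\eta^{\alpha/2}$. The events (19) and (20) each concern only one of the two processes. So under *any* coupling both occur with probability at least $p/2$. When they do, the triangle inequality gives
$$\sup_{\delta\le t\le T}d_S\big(X_n(\lfloor n^2t\rfloor),Y(t)\big)\ge\tfrac14c\,\eta^{\alpha/2}s_n.$$
Hence $\mathcal W_n(d_\alpha;\delta,T)\ge\mathcal W_n(d_S;\delta,T)\ge c's_n$.

Finally, every block of a composition of $n$ has length at least $1/n$. So a block of $Y(\delta)$ of length at most $1/(2n)$ contributes at least its own length to the mass distortion, whether or not it is matched. Lemma 12(ii) with $h=1/(2n)$ gives $\mathcal W_n(d_\alpha;\delta,T)\ge c'n^{\alpha-1}$.

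Together these prove the lower bounds in (b). Those in (c) follow by restricting to $[T/2,T]$. ∎
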